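\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{\sc Theorem}
\newtheorem{lem}{\sc Lemma}
\newtheorem*{cor}{\sc Corollary}
\theoremstyle{definition}
\newtheorem{example}{\sc Example}
\def\C{\mathbb C}

\begin{document}
\begin{center}{\Large\sc Entire Functions Sharing Three Pairs of Values\\ and a Reciprocity Law for Shared Pairs\\}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}{\sc Abstract.} We determine all entire functions that share three pairs of finite values, ignoring multiplicities. Apart from M\"obius transformations there are exactly two solutions, both Laurent polynomials in an exponential. The number three is optimal. For algebraically dependent meromorphic functions sharing four pairs we find all solutions with a transcendental cross-ratio. We also characterise the systems of pairs that can be shared on a compact Riemann surface. Five shared pairs force equal degrees, whatever the genus.\end{quote}

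\section{Introduction}

Non-constant meromorphic functions $f$ and $g$ {\it share the pair} $(a,b)$ if $f^{-1}(a)=g^{-1}(b)$ as sets. If the multiplicities also agree, the pair is shared {\sc CM}. A shared pair $(a,a)$ is a shared {\it value}. When several pairs $(a_i,b_i)$ are shared, the $a_i$ are distinct, and so are the $b_i$. We call $f$ and $g$ {\it M\"obius related} if $g=M\circ f$ for a M\"obius transformation $M$. The question is how few shared pairs suffice to determine the relation between two functions in the plane. Six do.

\smallskip{\sc Theorem A (\cite{CG}).} {\it Meromorphic functions sharing six pairs are M\"obius related.}\smallskip

For five pairs {\sc Steinmetz}, continuing \cite{GST}, proved the following.

\smallskip{\sc Theorem B (\cite{St}).} {\it Transcendental meromorphic functions that share five pairs, one of them {\sc CM}, parameterise an algebraic curve of genus zero and bounded degree.}\smallskip

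He suggested that the known examples exhaust the functions sharing five pairs or four values. For four values this was recently confirmed by {\sc Wen}, {\sc Wu} and {\sc Yao}; see also \cite{LWY}.

\smallskip{\sc Theorem C (\cite[Corollaries 1.2 and 1.4]{WWY}).} {\it Suppose $f$ and $g$ share four values and are not M\"obius related. Then no shared value is omitted or shared {\sc CM}, and a M\"obius transformation maps the four values to $0,1,\infty$ and one of $-1/8$, $-1$, $e^{i\pi/3}$.}\smallskip

Four {\it pairs} reduce to four values only when the two cross-ratios agree. We study four pairs with arbitrary cross-ratios, and solve the problem completely when one pair is omitted, that is, for entire functions sharing three finite pairs. The special case of three finite values is Question 3.8 of {\sc Gundersen} \cite{Gu}, which Theorem C answers. With fewer pairs no algebraic relation need exist: the entire functions
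$$\frac{e^{2\pi iz^2}-1}{e^{2\pi iz}-1}\quad\text{and}\quad\frac{e^{-2\pi iz^2}-1}{e^{-2\pi iz}-1}$$
share $0$ and $1$ and are algebraically independent (a variant of \cite[Example 1.5]{SZ}).

For {\sc Nevanlinna} theory and {\sc Ahlfors}' theory of covering surfaces we refer to \cite{Ha}.

\section{Algebraic Curves}

If $f$ and $g$ are algebraically dependent, then $(f,g)=(F,G)\circ H$, where $F,G$ are the coordinate functions on the compact normalisation $X$ of their curve and $H:\C\to X$ is holomorphic. By {\sc Picard}'s theorem either $X$ is a torus and $H$ is onto, or $X$ is the sphere and $H$ omits at most two points. The first three examples share pairs on $\C^*$, so substituting $t=e^{h(z)}$ yields entire functions.

\begin{example}\label{E1} Let $F=a+t$, $G=b+c/t$ with $c\ne0$. These functions omit the pair $(a,b)$ and are M\"obius related.\end{example}

\begin{example}\label{E2} Let $F=(t-1)^2$, $G=4(t-1)/t^2$. Since
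$$F-1=t(t-2),\quad G-1=-\frac{(t-2)^2}{t^2},\quad G-2=-\frac{2(F+1)}{t^2},$$
the pairs $(0,0)$, $(1,1)$ and $(-1,2)$ are shared. The substitution $t\mapsto2/t$ turns $(F,G)$ into $(1-G,1-F)$.\end{example}

\begin{example}\label{E3} Let $F=t^2+2/t$, $G=t-4/t^2$. From
$$F-3=(t-1)^2(t+2)/t,\qquad G+3=(t-1)(t+2)^2/t^2$$
and rotation of $t$, the three pairs $(3\omega^2,-3\omega)$, $\omega^3=1$, are shared. The substitution $t\mapsto-2/t$ turns $(F,G)$ into $(-G,-F)$.\end{example}

\begin{example}\label{E4} Let $c\neq0,\pm1$ and let $f$ be meromorphic and omit $-1$ and $-c$. Then $f$ and $f^2$ share $(0,0)$, $(\infty,\infty)$, $(1,1)$ and $(c,c^2)$.\end{example}

Functions sharing four pairs also occur in \cite{GST}, and no priority is claimed for the examples themselves.

\section{Results}

\begin{theo}\label{T1} Let $f$ and $g$ be entire functions that share three pairs of finite values and are not M\"obius related. Then
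$$f=L_1\circ F(e^h)\quad\text{and}\quad g=L_2\circ G(e^h),$$
where $L_1,L_2$ are affine, $h$ is non-constant entire, and $(F,G)$ is given by Example \ref{E2} or \ref{E3}. The shared pairs are the images of those listed there.\end{theo}

Nothing is assumed about growth, multiplicities or algebraic dependence. The proof occupies sections \ref{S4}--\ref{S7}. Its outline (comparison of hyperbolic areas, limits of inverse branches, a final count of zeros) is that of \cite{WWY}, where the use of inverse branches is credited to {\sc Sauer}. The function $\psi$ below is adapted from {\sc Mues} \cite{Mu}. The new steps are the invariant $J$, which makes the limits algebraic, a linear differential system that determines them, and a count in $\mathbb P^3$.

Write $[x_1,x_2,x_3,x_4]=\frac{(x_1-x_3)(x_2-x_4)}{(x_1-x_4)(x_2-x_3)}$.

\begin{theo}\label{T2} Let $q\ge4$ pairs $(a_i,b_i)$ be given. If they are shared by functions $f,g$ of degrees $m,n$ on a compact Riemann surface, then
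\begin{equation}\label{rec}[a_i,a_j,a_k,a_l]^{\,n}=[b_i,b_j,b_k,b_l]^{\,m}\end{equation}
for all distinct $i,j,k,l$. Conversely, if \eqref{rec} holds for positive integers $m,n$, then the pairs are shared on some compact Riemann surface by functions that are not M\"obius related and whose degrees have ratio $m:n$.\end{theo}

The necessity is an instance of {\sc Weil}'s reciprocity law. In contrast to the bounds for shared values in \cite{Sc}, the next statement does not involve the genus.

\begin{cor} Functions sharing five pairs on a compact Riemann surface have the same degree. If functions of the same degree share at least four pairs, then for some M\"obius transformation $M$ either $b_i=M(a_i)$ for all $i$, or $b_i=M(\bar a_i)$ for all $i$.\end{cor}

Five is optimal, since for the values $0,1,\infty,e^{i\pi/3}$ condition \eqref{rec} holds whenever $6$ divides $m$ and $n$. Example \ref{E3}, with the pair $(\infty,\infty)$ added, realises the second alternative on the sphere.

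\begin{theo}\label{T3} Let $f$ and $g$ be algebraically dependent meromorphic functions in $\C$ that share four pairs and are not M\"obius related. If $[a_1,a_2,a_3,a_4]$ or $[b_1,b_2,b_3,b_4]$ is transcendental, then $f$ and $g$ are as in Example \ref{E4}, up to their order and M\"obius transformations of each.\end{theo}

\section{Proof of Theorem \ref{T1}: Preliminary Results}\label{S4}

It suffices to show that $(f,g)$ lies on an affine image of the curve of Example \ref{E2} or \ref{E3}, with the stated pairs: on these curves $t=0,\infty$ are poles of $F$ or $G$, so they are omitted. Replacing $z$ by $e^z$, we may assume that $f$ and $g$ are transcendental.

By Theorem C the three points $(a_i,b_i)$ are not collinear. They therefore lie on a hyperbola, and after affine changes
$$a_ib_i=1,\qquad a_1a_2a_3=1.$$
Put $A(x)=\prod(x-a_i)$, $B(y)=\prod(y-b_i)$, $Y_a=\C\setminus\{a_1,a_2,a_3\}$ and $Y_b=\C\setminus\{b_1,b_2,b_3\}$. Let $E$ be the set of shared points, and define
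$$\begin{gathered}
Q=fg-1,\quad \omega_f=\frac{f'}{A(f)},\quad\omega_g=\frac{g'}{B(g)},\quad\phi=Q\omega_f,\quad\chi=Q\omega_g,\\
\psi=\phi\chi,\qquad\kappa=\tfrac12\big(\log(\omega_f/\omega_g)\big)',\qquad J=\kappa^2/\psi .
\end{gathered}$$
The same symbols will be used for other pairs of functions. Both $J$ and $\chi/\phi$ are invariant under changes of the independent variable. Write $T(r)=T(r,f)$ and $S(r)=S(r,f)$.

\begin{lem}\label{L1} We have $T(r,g)=T(r)+S(r)$ and $\overline N(r,E)=2T(r)+S(r)$. The functions $\phi,\chi$ are entire, and $T(r,\psi)+T(r,J)=S(r)$.\end{lem}

\begin{proof} Up to error terms, the Second Main Theorem bounds both $2T(r,f)$ and $2T(r,g)$ by $\overline N(r,E)$. Since $Q\not\equiv0$ vanishes on $E$, we also have $\overline N(r,E)\le T(r,f)+T(r,g)+O(1)$. This gives the first two assertions.

The poles of $\omega_f,\omega_g$ are simple and lie in $E$, so $\phi,\chi$ are entire. By partial fractions and the lemma on the logarithmic derivative,
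\begin{equation}\label{lld} m(r,f^j\omega_f)+m(r,g^j\omega_g)=S(r)\qquad(j=0,1,2).\end{equation}
Expanding $Q^2$ gives $T(r,\psi)=S(r)$. Finally $2\kappa=\phi'/\phi-\chi'/\chi$ has proximity function $S(r)$, and its poles are simple and are zeros of $\psi$.\end{proof}

Let $\rho_a,\rho_b$ be the densities of the complete metrics of curvature $-1$ on $Y_a,Y_b$. Put $\sigma_f=\rho_a(f)|f'|$ and $\sigma_g=\rho_b(g)|g'|$.

\begin{lem}\label{L2} $\displaystyle\int_1^r\Big(\iint_{|z|<t}|\sigma_f^2-\sigma_g^2|\Big)\frac{dt}t=S(r)$.\end{lem}

\begin{proof} Let $v=\log(\sigma_f/\sigma_g)$. Off $E$ and the critical points, $\Delta v=\sigma_f^2-\sigma_g^2$ has the sign of $v$, so $\Delta|v|\ge|\sigma_f^2-\sigma_g^2|$. Near $E$ the function $v$ is bounded, and elsewhere $\psi$ vanishes at least to the order of $f'g'$. Hence
$$u=|v|+\log|\psi|=2\log\max(\sigma_f,\sigma_g)+\log\frac{|\psi|}{\sigma_f\sigma_g}$$
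is subharmonic in $\C$, with $\Delta u\ge|\sigma_f^2-\sigma_g^2|$. The behaviour of $\rho_a$ at the punctures gives
$$\rho_a(x)\le C\sum\frac1{|x-a_i|},\qquad\frac{1+|x|^2}{\rho_a(x)|A(x)|}\le C\Big(1+\log^+|x|+\sum\log^+\frac1{|x-a_i|}\Big),$$
and similarly for $\rho_b$. Also $|Q|^2\le(1+|f|^2)(1+|g|^2)$. By the lemma on the logarithmic derivative and concavity of the logarithm, the mean of $u$ over $|z|=r$ is at most $S(r)$. Now apply {\sc Jensen}'s formula.\end{proof}

Let $\mathcal A(t)$ and $\mathcal L(t)$ be the area and length functions of $f$ in {\sc Ahlfors}' theory. From $\mathcal L^2\le Ct\mathcal A'$ and {\sc Schwarz}'s inequality,
$$\int_1^r\mathcal L(t)\,\frac{dt}t=O\Big(\sqrt{T(r)\log\mathcal A(r)}\Big)=S(r).$$
Fix radii $r_k\to\infty$ outside all the exceptional sets met so far, and a free ultrafilter. The {\it density} of a family of bounded sets, possibly weighted, is the limit along the ultrafilter of
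$$\frac1{T(r_k)}\int_1^{r_k}n(t)\,\frac{dt}t,$$
where $n(t)$ counts the members with closure in $|z|<t$. Density is finitely additive.

An {\it island} over a disc $D$ is a bounded component of $f^{-1}(D)$, and a {\it sheet} is an island of degree one. A disc is {\it ordinary} if its closure lies in $Y_a$. Let $D_i$ be discs centred at the $a_i$ with disjoint closures. An island over $D_i$ is {\it central} if it contains exactly one point of $E$ and no other critical point of $f$.

\begin{lem}\label{L3} The sheets over an ordinary disc $V$ have density $1$. The central islands have total density $2$.\end{lem}

\begin{proof} By {\sc Ahlfors}' theorem \cite[Chapter 5]{Ha}, the islands over $q$ discs with disjoint closures have density at least $q-2$. There are none over a disc about $\infty$. So those over $D_1,D_2,D_3$ have density at least $2$. Each meets $E$, which has density $2$, and critical points outside $E$ are zeros of $\psi$. This proves the second claim.

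Taking the $D_i$ small and adding $V$, we find that the islands over $V$ have density at least $1$. Weighted by degree they have density at most $1$, by the First Main Theorem.\end{proof}

\section{Proof of Theorem \ref{T1}: Construction of Algebraic Curves}

\begin{lem}\label{L4} Let $y$ be a holomorphic local isometry from a disc in $Y_a$ into $Y_b$, such that $J$, formed with $(x,y(x))$, is constant. Then $y$ is a branch of an algebraic curve. Off one finite subset of its normalisation, the coordinates $F,G$ are unbranched coverings of $Y_a,Y_b$ of the same degree. Only countably many such curves exist.\end{lem}

\begin{proof} Let $F:\mathbb H\to Y_a$ be a universal covering with group $\Gamma$. Then $y\circ F$ continues to a universal covering $G:\mathbb H\to Y_b$, and
\begin{equation}\label{J}\kappa^2=J\psi\quad\text{on }\mathbb H\end{equation}
with $J$ constant. The same identity holds for $(F,G\circ\gamma)$, $\gamma\in\Gamma$. Place a cusp of $F$ over $a_1$ at $\infty$, so that
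$$F=a_1+\alpha q+O(q^2),\qquad\omega_F=\omega_0\big(1+\varepsilon q+O(q^2)\big),\qquad q=e^{i\tau},\quad\alpha\omega_0\ne0.$$

(a) {\it The point $\infty$ is a cusp of every universal covering $G$ satisfying \eqref{J}.} Otherwise the image of a vertical ray returns infinitely often to a compact subset of $Y_b$. We then find $\tau_k$ with $\eta_k=\operatorname{Im}\tau_k\to\infty$ and $G(\tau_k)=y_0$ fixed. At these points $|G'|\asymp1/\eta_k$ and $G''=O(\eta_k^{-2})$. Hence $\kappa=O(1/\eta_k)$ and $|\psi|\asymp1/\eta_k$. This forces $J=0$, so $\omega_G/\omega_F$ is a non-zero constant. But it tends to $0$ along $\tau_k$.

Consequently $G\circ\gamma=\pi_b(s\tau+c)$ with $s>0$ and $c$ real. Here $b\in\{b_1,b_2,b_3,\infty\}$, and $\pi_b$ is a fixed covering with a cusp of width $2\pi$ over $b$ at $\infty$.

(b) {\it Only finitely many $s$ occur.} Let $\operatorname{Im}\tau\to\infty$. If $J=0$, then $\omega_{G\circ\gamma}$ has a non-zero limit independent of $\gamma$. So $b$ is finite and the limit is $is/B'(b)$, which fixes $s$. Let $J\ne0$.
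\begin{itemize}
\item If $b=\infty$, then $\kappa\to-is$ and $\psi\to-is\omega_0a_1^2$, so \eqref{J} fixes $s$.
\item If $b=b_2$ or $b_3$, then $\kappa\to0$ while $\psi$ has a non-zero limit, which is impossible.
\item Let $b=b_1$, and write $\pi_b=b_1+\beta q+\cdots$ and $\omega_{\pi_b}=\omega_1(1+\varepsilon'q+\cdots)$. The leading terms of \eqref{J} give
$$-\varepsilon^2=4Js\,\omega_0\omega_1b_1^2\alpha^2\quad(s>1),\qquad-s\varepsilon'^2=4J\omega_0\omega_1a_1^2\beta^2\quad(s<1).$$
So at most three values of $s$ occur.
\end{itemize}

(c) {\it For given $b$ and $s$, only finitely many $c$ modulo $2\pi$ satisfy \eqref{J}.} Otherwise all real $c$ do, by analyticity. Let $\xi\in\mathbb R$ be another cusp of $F$ over $a_1$. By (a), $s\xi+c$ would be a cusp of $\pi_b$ for every $c$, whereas cusps are countable.

Thus the stabiliser of $G$ has finite index in $\Gamma$. Compactifying its quotient gives the curve. The degrees agree because $Y_a$ and $Y_b$ have the same area. Finally, $G$ is a fixed covering composed with an automorphism of $\mathbb H$. By (a), this automorphism maps three given cusps to cusps, which leaves countably many choices.\end{proof}

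We call Laurent polynomials $F,G$ {\it admissible of degree $d$} if:
\begin{itemize}
\item they generate $\C(t)$, and both have degree $d$ as rational functions;
\item they share the three pairs on $\C^*$, at a set $E_0$ of $2d$ points;
\item they map $\C^*\setminus E_0$ onto $Y_a$ and $Y_b$ as unbranched coverings.
\end{itemize}

Let $C$ be the curve of an admissible pair and let $t_0\in\C^*$. Let $D$ be an ordinary disc containing $F(t_0)$, or $D=D_i$ if $F(t_0)=a_i$. Let $\Delta$ be the component of $F^{-1}(D)$ containing $t_0$. A {\it copy} of $(C,t_0)$ is an island $U$ over $D$ with a conformal map $z_U:\Delta\to U$ such that $f\circ z_U=F$ and $g\circ z_U$ lies in a prescribed neighbourhood of $G$, in the topology of locally uniform convergence.

\begin{lem}\label{L5} There are curves $C$ of admissible pairs of degrees $d_C$, and weights $\theta_C>0$, with $\sum\theta_Cd_C=1$. For every $t_0\in\C^*$ and every prescribed neighbourhood, the copies of $(C,t_0)$ have density at least $\theta_C$.\end{lem}

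\begin{proof} Let $V$ be ordinary. The holomorphic maps $V\to Y_b$ and the constants $b_1,b_2,b_3,\infty$ form a compact space, by {\sc Montel}'s theorem. Each sheet $U$ gives an element $y_U=g\circ(f|_U)^{-1}$. Weighting sheets by continuous functions of $y_U$ and taking densities defines a probability measure $\mathfrak m_V$ on this space. The measure of an open set is at most the density of the sheets it contains.

{\it The measure lives on the maps of Lemma \ref{L4}.} The functional
$$\mathcal E(y)=\iint_V\big|\rho_b(y)^2|y'|^2-\rho_a^2\big|$$
is lower semicontinuous on maps into $Y_b$. By Lemma \ref{L2}, the sheets with $\mathcal E(y_U)>\eta$ have density zero for each $\eta>0$. So $\mathcal E=0$ for almost every map into $Y_b$.

To exclude the four constants, take $V'\Subset V$ of hyperbolic area $2\eta$, and neighbourhoods $N$ of the punctures of $Y_b$ of total area $\epsilon$. On a sheet with $\mathcal E(y_U)\le\eta$ and $y_U(\overline{V'})\subset N$, the function $g$ covers area at least $\eta$ of $N$. By the First Main Theorem such sheets have density at most $\epsilon/\eta$. Let $\epsilon\to0$.

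So almost every $y$ is a local isometry. The map $y=1/x$ is not one: by analytic continuation it would make $\rho_a$ unbounded at $0\in Y_a$. On the open set of non-constant $y\ne1/x$, the spherical area of $J$ over $V$ is lower semicontinuous. Since $T(r,J)=S(r)$, it vanishes almost everywhere.

{\it The weights.} By Lemma \ref{L4}, $\mathfrak m_V$ is a sum of atoms at branches of algebraic curves. If $V'\subset V$, restriction is injective and, by Lemma \ref{L3}, carries $\mathfrak m_V$ to $\mathfrak m_{V'}$. Continuing along chains of discs, we see that all branches of one curve $C$, over all ordinary discs, have the same mass $\theta_C$. Hence $\sum\theta_Cd_C=1$. This also gives the copies over ordinary discs.

{\it The shared points.} On a central island of degree $p$ over $D_i$ choose a conformal coordinate $\zeta$ with $f=a_i+\zeta^p$. As functions of $\zeta$, the restrictions of $g$ omit three values and equal $b_i$ at $0$. As before they define a measure $\mathfrak m_{i,p}$ on a compact space. Central islands of degree $>k$ have density at most $3/k$, so these measures have total mass $2$.

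Each such island contains $p$ sheets over an ordinary disc $V\subset D_i$. Therefore the images of the measures $\mathfrak m_{i,p}$ under all the maps to branches over $V$ sum to at most $\mathfrak m_V$. So $\mathfrak m_{i,p}$ lives on parameterisations of places of the curves $C$ at which $(F,G)=(a_i,b_i)$. If $F$ has multiplicity $p_0$ at such a place, then $p_0\mid p$, and the masses $\mu_p$ belonging to the place satisfy
$$\sum_p\frac p{p_0}\,\mu_p\le\theta_C.$$
Let $s_C$ be the number of these places. They are zeros of $FG-1\not\equiv0$, so $s_C\le2d_C$, and
$$2\le\sum\theta_Cs_C\le2\sum\theta_Cd_C=2.$$
Equality holds throughout. Thus $\mu_{p_0}=\theta_C$ at each place, which gives the remaining copies, and $s_C=2d_C$.

If $C$ has genus $\gamma$, then by {\sc Hurwitz}'s formula $F^{-1}\{a_1,a_2,a_3,\infty\}$ has $2d_C+2-2\gamma$ points. It contains the $s_C$ places and the poles of $F$. So $\gamma=0$, and exactly two points are left over. Putting them at $t=0,\infty$ makes $(F,G)$ admissible.\end{proof}

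\section{Proof of Theorem \ref{T1}: The List of Curves}

\begin{lem}\label{L6} Up to affine maps of $F$ and $G$ and substitutions $t\mapsto ct^{\pm1}$, every admissible pair is given by Example \ref{E1}, \ref{E2} or \ref{E3}. In the last two cases the shared pairs are those listed.\end{lem}

\begin{proof} Here $'$ means $t\,d/dt$. The {\it span} of a non-zero Laurent polynomial is its highest minus its lowest exponent, that is, its number of zeros in $\C^*$.

Let $F,G$ have poles of orders $m,m'\ge0$ at $\infty$ and $n,n'\ge0$ at $0$. Put $e=m-m'=n'-n$. After $t\mapsto1/t$ we may assume $e\ge0$. The substitution $(F(t),G(t))\mapsto(G(1/t),F(1/t))$ preserves our hypotheses and $e$, and interchanges $m'$ and $n$. We refer to it as the {\it symmetry}. It leads to no new examples, by section 2.

The function $Q=FG-1$ has span at most $2d$. So its zeros in $\C^*$ are the points of $E_0$, and they are simple. It follows that $F'$ and $G'$ have no common zero in $\C^*$, and that $\phi,\chi$ have no zeros there. The finite values of $F,G$ at $0,\infty$ are among the $a_i,b_i$. Comparing orders at $\infty$ gives
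$$\phi=\alpha t^{-e},\qquad\chi=\beta t^e,\qquad\alpha\beta\ne0.$$

Some two of the three pairs account for at least $4d/3$ points of $E_0$. Let $\ell=0$ be the line through them. If $\ell(F,G)\equiv0$, an affine map would match the punctures of $Y_a$ and $Y_b$, and the three pairs would be collinear. So $\ell(F,G)$ is non-zero, of span at most $d+e$. Hence
\begin{equation}\label{e}e\ge d/3.\end{equation}

{\it A linear system.} The inverse of the universal covering of $Y_a$ is a quotient of solutions of
$$\frac d{dx}\Big(A\frac{du}{dx}\Big)+(x+c_1)u=0$$
for some constant $c_1$. Similarly $Y_b$ has a constant $c_2$. Pulled back by $F$, the equation reads $u''+pu'+qu=0$, with $p=e+Q'/Q$ and $q=\phi(F+c_1)F'/Q$. For $G$ we obtain $p=-e+Q'/Q$ and $q=\chi(G+c_2)G'/Q$. Both equations uniformise $\C^*\setminus E_0$, so they have the same invariant $q-p'/2-p^2/4$. This means
$$F'\,[\phi(F+c_1)-eG]=G'\,[\chi(G+c_2)+eF].$$
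Since $F',G'$ have no common zero, there is a Laurent polynomial $\nu$ with
\begin{equation}\label{lin}\nu F'=\chi(G+c_2)+eF,\qquad\nu G'=\phi(F+c_1)-eG.\end{equation}
The first equation shows that $\nu$ is bounded at $\infty$, and the second that it is bounded at $0$. So $\nu$ is constant.

Write $F=\sum f_kt^k$ and $G=\sum g_kt^k$. For $k\ne0,e$, the system \eqref{lin} gives
\begin{equation}\label{coef}(\nu k-e)f_k=\beta g_{k-e},\qquad(\nu k-\nu e+e)g_{k-e}=\alpha f_k.\end{equation}
For these $k$, therefore, $f_k\ne0$ if and only if $g_{k-e}\ne0$. If $\nu\ne0$, such $k$ are roots of a quadratic equation whose roots have sum $e$.

Next, $F'Q=\phi A(F)$ gives $G=(\phi F^2/F')(1+O(t^{-m}))$ as $t\to\infty$. Suppose that the second highest exponent of $F$ is $m-j>0$. Put $\varepsilon=f_{m-j}/f_m$ and $\varepsilon'=f_{m-2j}/f_m$. Expanding, we get $g_{m'}=\alpha f_m/m$ and
\begin{equation}\label{exp}\frac{g_{m'-j}}{g_{m'}}=\Big(1+\frac jm\Big)\varepsilon,\qquad\frac{g_{m'-2j}}{g_{m'}}=\frac{j^2}{m^2}\varepsilon^2+\Big(1+\frac{2j}m\Big)\varepsilon'\quad\text{if }2j<m.\end{equation}
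Finally, the exponents occurring in $F$ and $G$ have no common factor.

{\it Case 1: $m'>0$.} The leading terms in \eqref{lin} give $\nu=(m-e)/m'=1$. The roots of the quadratic are $m$ and $-m'$, so
$$F=f_mt^m+f_et^e+f_0+f_{-m'}t^{-m'},$$
and $G$ has its exponents among $m',0,-e,-m$. If $f_e\ne0$ and $e>m'$, then \eqref{exp} with $j=m'$ gives $g_{-m'}\ne0$, which is impossible. Hence
\begin{equation}\label{alt}f_e=0\quad\text{or}\quad e\le m'.\end{equation}
At a zero of $F$ in $\C^*$ we have $F'=\phi\ne0$, because $A(0)=-1$. So $F$ divides
$$R=F'-mF-\phi=-m'f_et^e-mf_0-(m+m')f_{-m'}t^{-m'}-\alpha t^{-e}.$$

Suppose $f_{-m'}=0$. Then $d=m$, and $f_0\ne0$ since it is one of the $a_i$. As $R\ne0$, its span is at least $m>e$. This requires $f_e\ne0$ and $2e\ge m$. With \eqref{alt} we get $e=m'=1$ and $d=2$. The quadratic $F$ now has a critical point in $\C^*$, which is a whole fibre. Since $G$ has poles at both $0$ and $\infty$, it is critical there too, a contradiction.

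So $f_{-m'}\ne0$ and $d=e+2m'$, and \eqref{e} gives $e\ge m'$. If $e>m'$, then $f_e=0$, and $R\neq0$ has span at most $e<d$, which is impossible. Thus $e=m'$. Now the span of $R$ would be at most $2e<d$, so $R=0$ and $f_e=f_0=0$. By the symmetry $g_{-e}=g_0=0$, and $e=1$.

After scaling, $F=t^2+2/t$. Its three critical values must be the $a_i$, with fibres $\{\omega,-2\omega\}$, $\omega^3=1$. The function $G=g_1t+g_{-2}t^{-2}$ is simple at $\omega$, hence double at $-2\omega$. So $g_{-2}=-4g_1$, and we have Example \ref{E3}.

{\it Case 2: $m'=0$.} By the symmetry and Case 1 we may assume $n=0$ as well. Then $d=e=m$, and $F,G$ are polynomials in $t$ and $1/t$ respectively. If $f_k=0$ for $0<k<d$, then $d=1$ and we have Example \ref{E1}.

Otherwise, by the symmetry, we may assume $j\le d/2$ in \eqref{exp}. Comparing \eqref{exp} with \eqref{coef} for $k=d-j$ gives $\nu=d/(d+j)\ne0$. So the only exponents of $F$ strictly between $0$ and $d$ are $d-j$ and possibly $j$. If $2j<d\ne3j$, then $f_{d-2j}=g_{-2j}=0$, contrary to \eqref{exp}. Hence $j=1$ and $d\in\{2,3\}$.

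For $d=3$ we have $\nu=3/4$, and \eqref{coef} with $k=1$ gives $g_{-2}/g_0=2\varepsilon'$. Then \eqref{exp} yields $\varepsilon'=\varepsilon^2/3$, so $F$ has a triple point at $-\varepsilon/3\ne0$. Since $G$ is simple at $\infty$, it is multiple at $-\varepsilon/3$, a contradiction.

For $d=2$ we may take $F=(t-1)^2$. The point $1$ is a whole fibre of $F$ and $G$ is simple there, so $G(1)=G(\infty)$. Up to an affine map, $G=4(t-1)/t^2$. The critical values give the pairs $(0,0)$ and $(1,1)$. The other two points of $E_0$ are $1\pm w$ with $G(1+w)=G(1-w)$, so $w^2=-1$. This is Example \ref{E2}.\end{proof}

\section{Proof of Theorem \ref{T1}: Conclusion}\label{S7}

For our three pairs there are at most three admissible curves as in Example \ref{E1}, one for each omitted pair. There is at most one further curve. Indeed, Examples \ref{E2} and \ref{E3} have inequivalent values $a_i$, and in each example the affine maps preserving the set of pairs preserve the curve. If Example \ref{E2} occurs, a curve $(x-a)(y-b)=c$ through two of its pairs can omit only $(-1,2)$. Consequently the points $(F,G)(0)$ and $(F,G)(\infty)$ of different curves are different.

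On an admissible curve $C$ we have $\chi/\phi=c^2t^{2e}$ for some $c\ne0$. Define two {\it lifts} of $C$ to $\mathbb P^3$ by
$$C^\pm:\quad(x_0:x_1:x_2:x_3)=(1:F:\pm ct^e:\pm ct^eG).$$
They have degree $d_C$. In Examples \ref{E1}, \ref{E2}, \ref{E3} they are lines, conics and twisted cubics respectively. A lift meets $x_0x_2=0$ only at its {\it ends} $t=0,\infty$. At an end both $(x_0,x_1)$ and $(x_2,x_3)$ are non-zero. In Example \ref{E3} the four ends are $(0:1:0:\pm c)$ and $(0:1:0:\mp2c)$. Thus the ends of all the lifts are distinct.

We select a curve $C_0$ of positive weight and a linear system of forms $\Phi$ of degree $k$ vanishing on $C_0^+$.

If a curve as in Example \ref{E1} has positive weight, take it as $C_0$, and take all linear forms vanishing on $C_0^+$. The base locus is $C_0^+$.

Otherwise $C_0$ is the only curve of positive weight. Let $P\in C_0^+$ lie over a double $a_i$-point of $F$. The plane $\Pi:x_1=a_ix_0$ contains the tangent line at $P$. Take all quadratic forms vanishing on $C_0^+$ whose gradient at $P$ is a multiple of $x_1-a_ix_0$, possibly zero.
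\begin{itemize}
\item For a conic in the plane $\ell=0$, the system contains $\ell\ell'$ for every linear $\ell'$ vanishing at $P$. Since $\Pi$ is a different plane, it also contains a form not divisible by $\ell$. The base locus is $C_0^+$.
\item For a twisted cubic, the system is spanned by the cone over $C_0^+$ with vertex $P$ and a quadric with tangent plane $\Pi$ at $P$. The base locus consists of $C_0^+$ and a line through $P$ in $\Pi$. The plane $\Pi$ contains no end.
\end{itemize}
In every case the base locus is a curve, and it contains no end of another lift of positive weight. Let $\Phi$ be a general member of the system, so that $\Phi$ vanishes at none of these ends.

Now return to $f,g$. Let $w$ be a local square root of $\chi/\phi$, and put
$$\mathcal N=\phi^k\,\Phi(1,f,w,wg)\,\Phi(1,f,-w,-wg).$$
This is a polynomial in $f,g,\phi,\chi$, hence entire. Moreover $\mathcal N/Q^k$ is a polynomial in the functions in \eqref{lld}, and $m(r,Q)\le2T(r)+S(r)$. So either $\mathcal N\equiv0$, or its zeros, counted with multiplicity, have density at most $2k$.

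Suppose $\mathcal N\not\equiv0$. On copies of $(C,t_0)$ the two branches of $w$ are uniformly close to $\pm ct^e$ near $t_0$. This is true for $t_0\in E_0$ as well. There $g\circ z_U-b_i$ vanishes only at $t_0$, hence to the same order as $G-b_i$. The value of $w^2=\omega_g/\omega_f$ at a shared point depends only on the pair and the two multiplicities. So at $t_0\in E_0$ the branches of $w$ are exactly $\pm ct_0^e$.

On every lift other than $C_0^+$, the form $\Phi$ has $kd_C$ zeros in $\C^*$. By {\sc Hurwitz}'s theorem, each produces as many zeros of the corresponding factor of $\mathcal N$ in every sufficiently close copy.

The factor belonging to $C_0^+$ vanishes at the shared point of each close copy of $(C_0,t_0)$, $t_0\in E_0$. In the quadratic case it vanishes doubly on the copies at $P$, by the condition on the gradient. This gives at least $kd_{C_0}+1$ zeros in all.

Choose the finitely many discs involved to be equal or disjoint. Then close copies of different points are disjoint, and Lemma \ref{L5} shows that the zeros of $\mathcal N$ have density at least
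$$\sum2kd_C\theta_C+\theta_{C_0}>2k,$$
a contradiction.

So $\mathcal N\equiv0$ for general $\Phi$. For one choice of sign, $(1:f:\pm w:\pm wg)$ then lies in the base locus. Hence $f$ and $g$ lie on an irreducible algebraic curve. All maps $y_U$ are branches of this curve, so it has positive weight. Since $f,g$ are not M\"obius related, Lemma \ref{L6} completes the proof.\qed

\section{Proof of Theorems \ref{T2} and \ref{T3}}

Let $F,G$ have degrees $m,n$ on a compact surface. A {\it corner of type} $(i,j)$, $i\ne j$, is a point where $(F,G)=(a_i,b_j)$.

\begin{lem}\label{L7} Suppose $F^{-1}\{a_1,\dots,a_4\}=G^{-1}\{b_1,\dots,b_4\}$, and no corner has its type in $\{1,2\}\times\{3,4\}$. Then
$$[a_1,a_2,a_3,a_4]^{\,n-n_0}=[b_1,b_2,b_3,b_4]^{\,m-m_0}.$$
Here $m_0$ is the total multiplicity of $F$ at the corners of types $(1,2)$, $(2,1)$, and $n_0$ is that of $G$ at the corners of types $(3,4)$, $(4,3)$.\end{lem}

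\begin{proof} We may take all values finite. The product of $(G-b_3)/(G-b_4)$ over the fibre $F=x$, with multiplicities, is a rational function $N(x)$ with divisor $(n-n_0)((a_3)-(a_4))$. So $N(a_1)/N(a_2)$ equals the left side. Direct evaluation on the two fibres gives the right side.\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}] Necessity is Lemma \ref{L7} without corners.

For the converse take all values finite, and multiply $m,n$ by a common factor to make them even and larger than $q$. The symmetric quantities $r_{ij}=(b_i-b_j)^m/(a_i-a_j)^n$ satisfy $r_{ik}r_{jl}=r_{il}r_{jk}$. Hence $r_{ij}=s_is_j$, where $s_1^2=r_{12}r_{13}/r_{23}$ and $s_j=r_{1j}/s_1$. The prescriptions
$$K(a_i,y)=s_i^{-1}(y-b_i)^m,\qquad K(x,b_j)=s_j(x-a_j)^n$$
therefore agree at all points $(a_i,b_j)$. Interpolation gives such a polynomial $K$ of degree $n$ in $x$ and $m$ in $y$. We may add any multiple of $\prod(x-a_i)(y-b_i)$ within these degrees, and by {\sc Bertini}'s theorem a general choice is irreducible. On the normalisation of $K=0$ the functions $x,y$ have degrees $m,n>1$ and share the pairs. They generate the function field, so they are not M\"obius related.\end{proof}

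\begin{proof}[Proof of the Corollary] Take all values finite and suppose $\varrho=n/m<1$. By the same factorisation,
$$|b_i-b_j|^2=t_it_j\,|a_i-a_j|^{2\varrho},\qquad t_i>0.$$
The matrix on the left has rank at most $4$. The one on the right is non-singular, by an argument of {\sc Schoenberg} \cite{Sch}. Indeed $|x|^{2\varrho}$ is a positive multiple of $\int_0^\infty(1-e^{-s|x|^2})s^{-1-\varrho}ds$, and Gaussian kernels are strictly positive definite. So $(|a_i-a_j|^{2\varrho})$ is negative definite on the hyperplane $\sum\xi_i=0$. Having trace zero, it also has a positive eigenvalue. Thus $q\le4$.

If $m=n$, put $a_1=b_1=\infty$. Then \eqref{rec} says that $a_i\mapsto b_i$ preserves ratios of distances between the other points. So it is a direct or opposite similarity.\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}] Take $X,F,G$ as in section 2, and call the two cross-ratios $\lambda,\mu$. Let $W\subset X$ be the set where sharing fails. It is omitted by $H$, so $|W|\le2$. If some pair is not attained, Theorem \ref{T1} makes $\lambda,\mu$ algebraic. So every pair is attained. Choose a derivation $\delta$ of $\C$ with $(\delta\lambda,\delta\mu)\ne(0,0)$.

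{\it Suppose $W$ consists of corners.} If two corners have the same index set, say $\{1,2\}$, apply Lemma \ref{L7} in the orders $1234$ and $3412$. We get $\lambda^n=\mu^{m'}$ and $\lambda^{n'}=\mu^m$ with $|m'|<m$ and $|n'|<n$. Then $\lambda,\mu$ are roots of unity, a contradiction.

Otherwise Lemma \ref{L7} applies, with positive exponents, to at least two of the three partitions of the indices into two couples. This is clear if $|W|\le1$. For $|W|=2$ it applies, in a suitable order, to the partition determined by either corner. If these coincide, the types are $(1,2)$ and $(3,4)$, say, and it also applies in the order $2413$. After renumbering,
$$\lambda^{n_1}=\mu^{m_1},\qquad(1-\lambda)^{n_2}=(1-\mu)^{m_2}$$
with positive exponents. Applying $\delta$ gives $(1-\lambda)/\lambda=c(1-\mu)/\mu$ with $c$ rational. Since $\lambda$ is transcendental, the first relation becomes an identity of rational functions, which forces $c=1$. So $\lambda=\mu$, contrary to Theorem C.

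{\it Suppose $u\in W$ is not a corner.} Then $X$ is the sphere. We may number and normalise so that the pairs are $(0,0),(1,1),(\infty,\infty),(\lambda,\mu)$, and $F(u),G(u)\notin\{0,1,\infty\}$. Let $\delta$ act on the coefficients of rational functions, as is customary in Diophantine geometry over function fields. Consider the form
$$\Theta=\frac{(F-G)(\delta F\,dG-\delta G\,dF)}{F(F-1)G(G-1)}.$$
Adding a constant multiple of $d/dt$ to $\delta$ does not change $\Theta$. So at any given point we may let $\delta$ act on the Laurent coefficients there. Then $\delta F/F$, $\delta F/(F-1)$ and the same expressions in $G$ are holomorphic at that point. It follows that $\Theta$ has at most simple poles, located where $F$ or $G$ is $0$, $1$ or $\infty$. At the shared points the factor $F-G$ removes them. So $\Theta$ has at most one simple pole, in $W\setminus\{u\}$, and therefore vanishes identically.

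Thus $\delta-(\delta F/F')\,d/dt$ annihilates $F$ and $G$. Their irreducible equation $K(x,y)=0$, scaled to have one coefficient $1$, is then defined over the algebraically closed field $\ker\delta$. Since $K(\lambda,\mu)=0$, both $\lambda$ and $\mu$ are transcendental over this field. Hence $G$ takes $m$ distinct values on $F^{-1}(\lambda)$, none of them $0,1,\infty$, and $m-1$ points of this fibre lie in $W$. Likewise $n-1$ further points of $W$ lie in $G^{-1}(\mu)$. So $m+n\le4$.

If $m+n=4$, then $F,G$ share $0,1,\infty$ on the whole sphere, at no fewer than $\max(m,n)+2$ points. The equation $F=G$ has only four solutions with multiplicity. So $m=n=2$ and there are four shared points. Two of them are double for both functions, which gives too many solutions.

Hence, say, $F=t$ and $n=2$. The set $G^{-1}\{0,1,\infty\}$ has at least four points, so it consists of $0,1,\infty$ and the remaining point of $W$. Thus $G$ fixes $0,1,\infty$ and is critical at two of them. After a permutation $G=t^2$, which is Example \ref{E4}.\end{proof}

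\section{Concluding Remark}

The four-pair problem for general meromorphic functions is not settled here. Theorem \ref{T3} assumes algebraic dependence, and it leaves open the case in which both cross-ratios are algebraic. Dependence is predicted by the truncated Second Main Theorem of {\sc Griffiths} and {\sc Vojta}; see \cite{SMT} for recent work on surfaces, which has not been used above. Such an inequality does not identify the curves that occur. Examples \ref{E2} and \ref{E3} show that a complete list must contain isolated solutions beyond those known for four values.

\end{document}
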